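# Randomized time-division achieves the sum capacity of almost all binary input broadcast channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a multi-letter information inequality for two-receiver broadcast channels and use it to determine sum capacities that the UV outer bound overestimates. For a binary input channel drawn from a natural random ensemble, the sum capacity equals Marton's sum rate with probability tending to one as the output alphabets grow. The underlying theorem is deterministic and covers nondegenerate pairs of sufficiently close receivers. For an arbitrary binary input channel we show that randomized time-division comes within 12 nats per transmitted one of the entire capacity region. Exact optimality for every binary input channel remains open.

## 1 Introduction

A sender $X$ wishes to deliver independent messages to receivers $Y$ and $Z$ over a memoryless channel $p(y,z|x)$ [1]. The capacity region is unknown even when $X$ is binary, the case studied here. We write $C$ for the sum capacity and $I_Y(p)$ for $I(X;Y)$ when $P(X=1)=p$. Logarithms are natural, $\bar x=1-x$, and $h$ is the binary entropy function.

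### 1.1 Background

The standard achievable region is Marton's.

**Bound 1** [2]. *A rate pair is achievable if, for some $(U,V,W)\to X\to(Y,Z)$, it satisfies $R_1\le I(U,W;Y)$, $R_2\le I(V,W;Z)$ and*
$$R_1+R_2\le\min\{I(W;Y),I(W;Z)\}+I(U;Y|W)+I(V;Z|W)-I(U;V|W).$$

Building on [5, 6], Nair, Wang and Geng [4] proved that for binary $X$
$$I(U;Y)+I(V;Z)-I(U;V)\le\max\{I(X;Y),I(X;Z)\}.\tag{1}$$
Marton's sum rate is therefore attained by randomized time-division (R-TD), and equals
$$\bar R=\max_{p(w,x)}\Big[\min\{I(W;Y),I(W;Z)\}+\sum_wp(w)\max\{I(X;Y|W=w),I(X;Z|W=w)\}\Big].$$

The usual converse is the UV outer bound.

**Bound 2** [3]. *Every achievable pair satisfies, for some $(U,V)\to X\to(Y,Z)$, the constraints $R_1\le I(U;Y)$, $R_2\le I(V;Z)$ and*
$$R_1+R_2\le\min\{I(U;Y)+I(X;Z|U),\ I(V;Z)+I(X;Y|V)\}.$$

The two bounds differ for the binary skew-symmetric channel (BSSC) [5, 6]. This raised the question whether $C=\bar R$ for binary inputs.

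For larger alphabets either bound can be loose. Bound 2 is loose for certain product channels [7] and sum channels [9]. The latter were solved with the auxiliary receiver bound of [8]. Bound 1 was recently shown to be suboptimal, starting from a ternary example [10].

For binary inputs, Marton's functional satisfies a local tensorization property [11], and numerical searches have found no multi-letter gain (see [10]). The published capacity theorems for binary inputs known to us, such as [12], all concern cases in which Bound 2 is tight.

### 1.2 Summary of results

Our main result answers the question for a typical channel.

**Theorem 1.** *Let both output alphabets have $N$ symbols. Draw $p(y|0),p(y|1),p(z|0),p(z|1)$ independently, each by choosing a nonempty face of the probability simplex uniformly at random and then a uniform point of that face. Then*
$$P(C=\bar R)\to1\qquad(N\to\infty).$$
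*With probability bounded away from zero, the sum rate of Bound 2 exceeds $C+0.3N^{-1/2}$.*

The receivers of such a channel are close to each other, and Theorem 1 follows from a deterministic statement about close receivers. It needs two definitions.

The *Blackwell measure* $m$ of a channel with output laws $T_0,T_1$ is the image of $T_0+T_1$ under $\theta=dT_1/d(T_0+T_1)$. It determines the channel up to equivalence. Every measure on $[0,1]$ with $\int\theta\,dm=\int\bar\theta\,dm=1$ arises in this way.

Put $d=I_Y-I_Z$. A pair $(\lambda,a)$, with $\lambda\in[0,1]$ and $a$ affine, is *feasible* if $a\ge\max\{\bar\lambda d,-\lambda d\}$ on $[0,1]$. It is *optimal* if in addition $\max_p(\lambda I_Y+\bar\lambda I_Z+a)(p)=\bar R$.

**Theorem 2.** *Let $(Y_N,Z_N)$ be binary input broadcast channels, let $\delta_N\downarrow0$, and put $\Delta_N=(I_{Y_N}-I_{Z_N})/\delta_N$. Assume the following.*

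- *(A) The Blackwell measures of $Y_N$ and $Z_N$ converge weakly to a measure with support $[0,1]$.*
- *(B) $|\Delta_N|\le K\min\{I_{Y_N},I_{Z_N}\}$ for a constant $K$, and $\Delta_N\to\Delta$ in $C^2$ on compact subsets of $(0,1)$.*
- *(C) There are optimal pairs $(\lambda_N,\delta_Na_N)$ with $(\lambda_N,a_N)\to(\lambda,a)$, where $0<\lambda<1$ and $a>0$ on $[0,1]$. The line $a$ touches both $\bar\lambda\Delta$ and $-\lambda\Delta$, at no more than three points in total, and $\Delta''\ne0$ at each of them.*

*Then $C=\bar R$ for all large $N$.*

*Example.* With probability $1-\delta$ both receivers see a binary input Gaussian channel, at any fixed signal-to-noise ratio. Otherwise $Y$ sees a binary channel with crossover probabilities $\alpha\ne\beta$ in $(0,\frac12)$, and $Z$ sees the channel with $\alpha,\beta$ exchanged. The receivers know which case occurs.

Here $\Delta=d/\delta$ is antisymmetric about $\frac12$, and $\Delta''$ has the sign of $(\beta-\alpha)(2p-1)$. By symmetry the pair $(\frac12,\frac12\max d)$ is optimal. Theorem 2 gives $C=I_Y(\frac12)+\frac12\max d$ for all small $\delta$.

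The converse in Theorem 2 comes from a version of (1) that holds at every block length, for any choice of three auxiliary channels from $X$.

**Theorem 3.** *Let $Y$ be a degraded version of $Y^+$, and $Y^-$ a degraded version of $Y$. Let $J$ be a further channel, $\lambda\in[0,1]$, and $a$ affine. Suppose that on $[0,1]$*
$$I_Z\le I_{Y^+},\quad\lambda I_{Y^+}+\bar\lambda I_{Y^-}\le I_Y,\quad I_J\le\min\{I_Z,I_{Y^-}\},\quad\bar\lambda(I_Y-I_J)\le a.\tag{2}$$
*Then for all $n$ and all $(U,V)\to X^n\to(Y^n,Z^n)$, with $p_i=P(X_i=1)$,*
$$I(U;Y^n)+I(V;Z^n)-I(U;V)\le\lambda I(X^n;Y^n)+\bar\lambda I(X^n;Z^n)+\sum_ia(p_i).$$
*Consequently $C\le\max_p(\lambda I_Y+\bar\lambda I_Z+a)(p)$.*

Our last result is approximate. It places no condition on the channel and includes a common message.

**Theorem 4.** *Let $0<\rho\le\frac12$, and allow at most $\rho n$ ones per codeword. For every binary input broadcast channel, every achievable $(R_0,R_1,R_2)$ can be brought into the R-TD region by lowering the rates by a total of at most $12\rho$. In contrast, the sum rate of Bound 2 can exceed $C$ by $\frac1{48}\rho\log\frac1\rho-O(\rho)$.*

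#### 1.2.1 Randomized time-division strategy

In R-TD both receivers decode a codeword $W^n$. The values of $W$ are split into two classes, and a slot is used for $Y$ or for $Z$ according to its class. Let $r_1$ be the sum of $p(w)I(X;Y|W=w)$ over the first class, and $r_2$ the corresponding sum for $Z$. The R-TD region is the closed convex hull of the triples with
$$R_0+(R_1-r_1)^++(R_2-r_2)^+\le\min\{I(W;Y),I(W;Z)\}.$$
In Theorem 4 we also require $P(X=1)\le\rho$.

We need the following dual description of $\bar R$ (compare [7]).

**Lemma 1.** *Every feasible pair satisfies $\bar R\le\max_p(\lambda I_Y+\bar\lambda I_Z+a)$. If $C>\bar R$, there are an optimal pair with $0<\lambda<1$ and a probability measure $\nu$ on $[0,1]$, with mean $p$, such that:*

1. *$a=\max\{\bar\lambda d,-\lambda d\}$ on the support of $\nu$, and $\bar R=(\lambda I_Y+\bar\lambda I_Z+a)(p)$;*
2. *$\int d\,\mathrm d\nu=d(p)$;*
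3. *$d$ takes both signs on the support of $\nu$.*

*Proof.* Let $\nu$ be the law of $P(X=1|W)$, with mean $p$. Then $\bar R$ is the max-min, over $\nu$ and $\lambda$, of
$$\lambda I_Y(p)+\bar\lambda I_Z(p)+\int\max\{\bar\lambda d,-\lambda d\}\,\mathrm d\nu.$$
This gives the first claim.

The expression is continuous, concave in $\nu$ and affine in $\lambda$, so it has a saddle point. We may assume $\bar R>0$, so that $0<p<1$. The first-order condition in $\nu$ gives an optimal pair satisfying property 1, with $a'=-(\lambda I_Y+\bar\lambda I_Z)'(p)$.

If $\lambda\in\{0,1\}$, Bound 2 gives $C\le\bar R$. So $0<\lambda<1$, and the first-order condition in $\lambda$ is property 2.

Suppose $d\ge0$ on the support of $\nu$. Then $a(p)=\bar\lambda d(p)$, so $a/\bar\lambda$ is tangent to $d$ at $p$. The concave function $I_Z+a/\bar\lambda$ then has value $\bar R$ and slope zero at $p$. Hence $(0,a/\bar\lambda)$ is optimal, and again $C\le\bar R$. The case $d\le0$ is symmetric. ∎

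#### 1.2.2 Relationship between the theorems and earlier outer bounds

Comparing both receivers with a third channel $J$ is the auxiliary receiver idea of Gohari and Nair [8]. The telescoping identity used for the comparison is classical. Theorem 3 adds two channels $Y^\pm$, whose increments over $Y$ can be evaluated at one and the same posterior. That step is a form of Han's inequality.

The closest relative of Theorem 4 is the constant-gap analysis of fading broadcast channels by Tse and Yates [13].

Section 2 deduces Theorem 1 from Theorem 2, and Section 3 deduces Theorem 2 from Theorem 3. Sections 4 and 5 prove Theorems 3 and 4.

## 2 Proof of Theorem 1

### 2.1 An integral formula

We use a standard representation of information through Bayes risks (see [14]). With $\eta(u)=u\log u$,
$$I_Y(p)=\int\psi(p,\theta)\,dm(\theta),\qquad\psi(p,\theta)=\bar p\,\eta(\bar\theta)+p\,\eta(\theta)-\eta(\bar p\bar\theta+p\theta).$$
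Direct differentiation gives $\partial_\theta^2\psi=k_\theta(p)/(\theta\bar\theta)$, where
$$k_\theta(p)=\frac{p\bar p}{\bar p\bar\theta+p\theta},\qquad k_\theta''(p)=-\frac{2\theta\bar\theta}{(\bar p\bar\theta+p\theta)^3}.$$

Call a signed measure $\xi$ *balanced* if $\int d\xi=\int\theta\,d\xi=0$. For such $\xi$, integrating by parts twice gives
$$I_\xi(p):=\int\psi(p,\theta)\,d\xi=\int_0^1v_\xi(\theta)k_\theta(p)\,d\theta,\qquad v_\xi(\theta)=\frac1{\theta\bar\theta}\int(\theta-s)^+d\xi(s).\tag{3}$$
Subtracting the Blackwell measure of a useless channel from $m$, we obtain
$$I_Y=\int_0^1v_Yk_\theta\,d\theta,\qquad v_Y=\frac1{\max\{\theta,\bar\theta\}}-b_Y\in[0,2],\qquad b_Y(\theta)=\int\min\Big\{\frac{dT_0}{\bar\theta},\frac{dT_1}{\theta}\Big\}.\tag{4}$$
The noiseless channel has $b_Y=0$, so $h=\int k_\theta/\max\{\theta,\bar\theta\}\,d\theta$.

The $j$th derivative of $k_\theta$ in $\theta$ at $\theta=\frac12$ is a nonzero multiple of $p\bar p(2p-1)^j$. This gives:

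**Remark 1.** In any $C^j[0,1]$ norm, the closed span of $\{k_\theta:0<\theta<1\}$ contains all polynomials vanishing at $0$ and $1$.

### 2.2 The Gaussian limit

Up to an event of probability $O(2^{-N})$, we can write $p(y|x)=\tau_x(y)/(Nc_x)$. The $\tau_x(y)$ are i.i.d., equal to $0$ with probability $\frac12$ and otherwise exponential with mean $2$. The $c_x$ are their sample means.

Put $f_\theta=\min\{\tau_0/\bar\theta,\tau_1/\theta\}$, extended continuously to $\theta\in[0,1]$. Then $Ef_\theta=\frac12$. With $s=c_0\bar\theta+c_1\theta$, the quantity $s\,b_Y(\theta)$ is the sample mean of $f_{c_1\theta/s}$.

The families $\bar\theta f_\theta$ and $\theta f_\theta$ are monotone in $\theta$ and have square integrable envelopes. The bracketing central limit theorem [15, §2.5.2] therefore applies. It shows that $\sqrt N(b_Y-\frac12)$ converges in law in $C[0,1]$ to a centered Gaussian process with the covariance of
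$$\Xi_\theta=f_\theta-\tfrac12(\bar\theta\tau_0+\theta\tau_1).$$

The same holds independently for $Z$. By Skorokhod's representation we may assume that both limits are almost sure. Then $w_N=\sqrt N(b_Z-b_Y)$ converges uniformly to a Gaussian process $w$.

Take $\delta_N=N^{-1/2}$. By (4),
$$\Delta_N=\int w_Nk_\theta\,d\theta\ \longrightarrow\ \Delta=\int wk_\theta\,d\theta,$$
with all derivatives on compact subsets of $(0,1)$. Moreover $\Delta_N/h\to\Delta/h$ uniformly. The function $\Delta/h$ extends continuously to $[0,1]$, with value $w(1)$ at $0$ and $w(0)$ at $1$.

Since $b_Y,b_Z\to\frac12$, eventually $I_Y,I_Z\ge h/3$, and (B) holds. Both Blackwell measures converge to Lebesgue measure plus masses $\frac12$ at $0$ and $1$, so (A) holds. The limit $I_0$ of $I_Y$ and $I_Z$ is strictly concave and symmetric about $\frac12$.

### 2.3 Properties of the limit

Let $c$ be continuous and not identically zero. Then $\int c(\theta)\Xi_\theta\,d\theta$ is not almost surely zero. Indeed, its second derivative in $\tau_1$ is a nonzero multiple of $c(\tau_1/(\tau_0+\tau_1))$. By Remark 1, two facts follow:

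- Any finite collection of values and derivatives of $\Delta$ at interior points is a nondegenerate Gaussian vector.
- The law of $\Delta$ has full support among continuous functions vanishing at $0$ and $1$.

Also $w(0)$ and $w(1)$ have positive variance.

We use Bulinskaya's lemma [16, Prop. 6.11]. A $C^1$ random map from an open subset of $\mathbb R^j$ to $\mathbb R^{j+1}$, whose values have locally bounded densities, almost surely has no zero. It yields the following almost sure properties.

- (G1) $\Delta/h$ is nonzero at $0$ and $1$, and $\Delta$ has no double zero in $(0,1)$.
- (G2) The tangent to $\Delta$ at $\frac12$ vanishes at neither $0$ nor $1$.
- (G3) Suppose $0<\lambda<1$, and a positive affine $a\ge\max\{\bar\lambda\Delta,-\lambda\Delta\}$ touches this maximum at two or more points. Then it touches at no more than three, and $\Delta''\ne0$ at each.

For (G3), the pair $(\lambda,a)$ has three parameters. Each contact adds one parameter and two equations, so four contacts give eight equations in seven parameters. At a contact with $\Delta''=0$ we also have $\Delta'''=0$. Together with one other contact, this gives six equations in five parameters.

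### 2.4 Optimality of R-TD

Fix an outcome with these properties, and suppose $C>\bar R$ for infinitely many $N$. Take $(\lambda_N,\delta_Na_N,\nu_N,p_N)$ from Lemma 1.

Since $\bar R\ge\max I_Y$ and $\bar R=I_Y(p_N)+O(\delta_N)$, we have $p_N\to\frac12$. The $a_N$ are nonnegative and bounded at $p_N$, hence bounded. Pass to a subsequence along which $(\lambda_N,a_N,\nu_N)\to(\lambda,a,\nu)$.

Each $\Delta_N$ takes both signs. By (G1) so does $\Delta$, since otherwise $\Delta/h$ would have no zero on $[0,1]$. In particular $a\not\equiv0$.

Suppose $\lambda=0$. At a support point of $\nu_N$ where $\Delta_N<0$, we have $a_N=-\lambda_N\Delta_N\to0$. So $a$ vanishes at an endpoint and is positive inside. Thus $a=\Delta$ on the support of $\nu$, and property 2 of Lemma 1 gives $a(\frac12)=\Delta(\frac12)$. Then $a$ is the tangent to $\Delta$ at $\frac12$, contradicting (G2). Likewise $\lambda\ne1$.

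Now $a\ge\min\{\lambda,\bar\lambda\}|\Delta|$, and by (G1) $\Delta$ has infinite slope at both ends. Hence $a>0$ on $[0,1]$. By property 3 of Lemma 1, $a$ touches both $\bar\lambda\Delta$ and $-\lambda\Delta$.

So (G3) gives (C), and Theorem 2 contradicts the choice of the subsequence. This proves $P(C=\bar R)\to1$.

### 2.5 The gap to Bound 2

Choose $0<q<q'<\frac12$ with $I_0(q)+I_0(q')<I_0(\frac12)$. By full support, the following hold together with positive probability:
$$\max|\Delta|<1,\quad|\Delta(\tfrac12)|<0.1,\quad\Delta(q),\Delta(\bar q)<-0.9,\quad\Delta(q'),\Delta(\bar q')>0.9.$$
Let $\Gamma$ be the maximum of $\frac12(I_Y+I_Z)$, attained at a point tending to $\frac12$. The feasible pair $(\frac12,\frac12\delta_N)$ gives $\bar R\le\Gamma+\frac12\delta_N$.

Evaluate Bound 2 at that maximizer. Let $U$ have posteriors $q,\bar q$, and let $V$ have posteriors $q',\bar q'$. Both sum-rate constraints are eventually at least $\Gamma+0.85\delta_N$. The sum $I(U;Y)+I(V;Z)$ tends to a limit above $I_0(\frac12)$, so it does not bind. This completes the proof of Theorem 1. ∎

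## 3 Proof of Theorem 2

Call the contact points in (C) *ties*. Exchanging $Y$ and $Z$ if necessary, we may assume that $a$ touches $-\lambda\Delta$ at exactly one point $q$.

Near each tie, the difference between $a_N$ and the relevant function ($\bar\lambda_N\Delta_N$ or $-\lambda_N\Delta_N$) is strictly convex for large $N$. Call its minimizer the *perturbed tie*; it converges to the tie. Let $q_N$ be the perturbed tie near $q$. Note also that $\Delta_N\to\Delta$ uniformly, by (B).

The plan is as follows.

1. We construct all auxiliary channels by reweighting the outputs of $Y_N$ (Section 3.1).
2. One reweighting gives a concave $\phi_N$ with $-\lambda_N\Delta_N\le\phi_N\le a_N$, which defines $Y^\pm$ (Section 3.2).
3. A second raises $\phi_N$ above $\bar\lambda_N\Delta_N$ without crossing $a_N$, which defines $J$ (Section 3.3).

### 3.1 Reweightings

Let $m_N$ be the Blackwell measure of $Y_N$. A sequence of functions is *admissible* if it has the form $I_{\xi_N}$, with $\xi_N$ balanced and $|\xi_N|\le cm_N$ for a constant $c$.

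Take three adjacent intervals, whose endpoints in $(0,1)$ are not atoms of the limit measure. Their barycenters under $m_N$ are strictly increasing. So there is a balanced $\xi_N$ that is a positive multiple of $m_N$ on each outer interval and a negative multiple on the middle one.

Then $\int g\,d\xi_N\ge0$ for every convex $g$. To see this, subtract from $g$ its chord over the middle interval. In particular $v_{\xi_N}\ge0$.

Normalize so that $\int v_{\xi_N}=1$, and call $\xi_N$ a *spread*. By (3), $I_{\xi_N}$ is an average of the functions $k_\theta$ over the three intervals. By (A), the three coefficients converge. So the sequence is admissible, and it converges uniformly and in $C^2$ on compact subsets of $(0,1)$. If the intervals avoid $0$ and $1$, it converges in $C^2[0,1]$.

**Lemma 2.** *Let $f\in C^2[0,1]$ vanish at $0$ and $1$, and let $\varepsilon>0$. Suppose that values and first derivatives are prescribed, for each $N$, at finitely many points converging to distinct interior points. Suppose also that they converge to the corresponding values and derivatives of $f$. Then some admissible sequence $f_N$ takes the prescribed data exactly and satisfies $\|f_N-f\|_{C^2}<\varepsilon$, for all large $N$.*

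*Proof.* Let $\mathcal L$ be the space of $C^2[0,1]$ limits of admissible sequences. Spreads on short intervals approximate each $k_\theta$. By Remark 1, $\mathcal L$ is dense in the $C^2$ functions vanishing at $0$ and $1$.

Hence evaluation of values and derivatives at the limit points is a bijection on some finite-dimensional subspace of $\mathcal L$. Fix admissible sequences for a basis of that subspace. Approximate $f$ within $\varepsilon'$ by an element of $\mathcal L$, and correct its admissible sequence using the basis. For large $N$ the correction is $O(\varepsilon')$. ∎

### 3.2 The function $\phi_N$

Let $r$ be small, avoiding countably many values. Let $\xi^0$ be the spread on $[0,r],(r,2r],(2r,3r]$, and $\xi^1$ the spread on the mirror images of these intervals. Put $g^j=I_{\xi^j}$.

As $r\to0$, we have $g^0\to p$ and $g^1\to\bar p$, uniformly in $N$. The convergence is in $C^2$ on compact subsets of $(0,1)$, and uniform on $\{\min(p,\bar p)\ge\sqrt r\}$.

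Near the endpoints these functions dominate $I_{Y_N}$. Let $c$ be the density of $\xi^0$ with respect to $m_N$ on $[0,r]$. Then $v_{\xi^0}=c\,v_{Y_N}$ on $[0,r]$. Also $\theta\bar\theta v_{\xi^0}\le2c\theta$ on $[0,2r]$, and $\theta\bar\theta v_{\xi^0}$ decreases to zero on $[2r,3r]$. Thus $v_{\xi^0}\le4c$, and the normalization gives $1\le12rc$.

The same holds for $\xi^1$. Using (4) and $k_\theta\le p\bar p/\min\{\theta,\bar\theta\}$, we get
$$I_{Y_N}\le12r(g^0+g^1)+4p\bar p\log\tfrac1r.$$
On the other hand, $g^0+g^1\ge p\bar p/(\min\{p,\bar p\}+3r)$. Therefore
$$I_{Y_N}\le\big[12r+4(\sqrt r+3r)\log\tfrac1r\big](g^0+g^1)\qquad\text{if }\min\{p,\bar p\}\le\sqrt r.\tag{5}$$

Choose $\alpha_N,\beta_N$ so that $\phi_N=\alpha_Ng^0+\beta_Ng^1$ is tangent to $a_N$ at $q_N$. For small $r$ and large $N$, these coefficients are close to $a(1)$ and $a(0)$, so they are positive. Hence $\phi_N$ is concave and $\phi_N\le a_N$.

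We claim that $\phi_N\ge-\lambda_N\Delta_N$ for small $r$ and large $N$. There are three regions.

- *A fixed small neighborhood of $q$.* Here $\phi_N''$ is close to zero, so $\phi_N+\lambda_N\Delta_N$ is convex. At $q_N$ it has zero derivative and a nonnegative value.
- *The set $\min\{p,\bar p\}\le\sqrt r$.* Here (5) and (B) give $\phi_N\ge KI_{Y_N}\ge|\Delta_N|$.
- *Everywhere else.* Here $\phi_N$ is uniformly close to $a$, while $a+\lambda\Delta$ is bounded below by a positive constant independent of $r$.

Fix such an $r$. Then $\phi_N$ converges to a function $\phi$ that is tangent to $a$ at $q$ and has $\phi''<0$.

### 3.3 The channels $Y^\pm$ and $J$

We next find an admissible $f_N$ with
$$\max\{0,\bar\lambda_N\Delta_N-\phi_N\}\le f_N\le a_N-\phi_N.\tag{6}$$

In the limit, the two sides of (6) are strictly separated except at the ties. Near each tie both sides are smooth, and their difference has a double zero with positive second derivative. Near $0$ and $1$, the left side vanishes for all large $N$, and the right side is bounded away from zero.

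By a partition of unity, choose $f\in C^2[0,1]$ as follows. It is the average of the two limiting sides near each tie, it equals $p\bar p$ near $0$ and $1$, and it lies strictly between the two sides elsewhere. Apply Lemma 2, prescribing the value and derivative of $a_N-\phi_N$ at each perturbed tie.

For small $\varepsilon$ and large $N$, (6) holds. Near a tie, both differences in (6) are convex, with zero derivative and a nonnegative value at the perturbed tie. Near $0$ and $1$ the claim follows from $C^1$ closeness to $p\bar p$. Elsewhere it follows from uniform closeness.

Write $\phi_N=I_{\xi_N}$ with $\xi_N=\alpha_N\xi^0+\beta_N\xi^1$, and $f_N=I_{\zeta_N}$. Define $Y^+$, $Y^-$ and $J$ by the Blackwell measures
$$m_N+\frac{\delta_N}{\lambda_N}\xi_N,\qquad m_N-\frac{\delta_N}{\bar\lambda_N}\xi_N,\qquad m_N-\frac{\delta_N}{\bar\lambda_N}(\xi_N+\zeta_N).$$
These measures are nonnegative for large $N$, by admissibility.

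Blackwell's theorem [17] says that a channel is a degraded version of another exactly when its Blackwell measure is smaller on all convex functions. So $Y^+,Y_N,Y^-$ form a degraded chain.

We check (2) for the pair $(\lambda_N,\delta_Na_N)$. The first condition is $\phi_N\ge-\lambda_N\Delta_N$. The second holds with equality. The last two are the two sides of (6). The pair is optimal, so Theorem 3 gives $C\le\bar R$. ∎

## 4 Proof of Theorem 3

For a channel $H$ and a variable $G$ with $G\to X^n\to H^n$, write $\Psi_G(H)=I(X^n;H^n|G)$. Replacing one coordinate at a time gives
$$\Psi_G(H')-\Psi_G(H)=\sum_iE\,(I_{H'}-I_H)(\pi_i),\qquad\pi_i=P(X_i=1\mid G,H'^{\,i-1},H_{i+1}^n).\tag{7}$$
Also, $I(U;H^n)\le I(U;V)+I(U;H^n|V)$ gives
$$\Psi(H)\le\Psi_U(H)+\Psi_V(H)+I(U;V).\tag{8}$$

We must show that $\Theta\le\sum_ia(p_i)$, where
$$\Theta=\bar\lambda\Psi(Y)+\lambda\Psi(Z)-\Psi_U(Y)-\Psi_V(Z)-I(U;V).$$
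By (7) and the last condition of (2), $\bar\lambda\Psi(Y)\le\bar\lambda\Psi(J)+\sum_ia(p_i)$. Applying (8) to $J$ and to $Z$, we obtain
$$\Theta-\sum_ia(p_i)\le\bar\lambda\,[\Psi_V(J)-\Psi_V(Z)]+[\lambda\Psi_U(Z)+\bar\lambda\Psi_U(J)-\Psi_U(Y)].$$
By (7) and (2), the first bracket is nonpositive, and the second is at most
$$\lambda[\Psi_U(Y^+)-\Psi_U(Y)]-\bar\lambda[\Psi_U(Y)-\Psi_U(Y^-)].\tag{9}$$

Realize $X\to Y^+\to Y\to Y^-$ as a Markov chain in each coordinate, and put
$$\pi_i^*=P(X_i=1\mid U,Y^{i-1},Y_{i+1}^n).$$
The functions $I_{Y^+}-I_Y=I(X;Y^+|Y)$ and $I_Y-I_{Y^-}=I(X;Y|Y^-)$ are concave in $p$.

Expand both differences in (9) by (7). In the first, $\pi_i^*$ is a conditional expectation of $\pi_i$. In the second, $\pi_i$ is a conditional expectation of $\pi_i^*$. By Jensen's inequality, (9) is at most
$$\sum_iE\,(\lambda I_{Y^+}+\bar\lambda I_{Y^-}-I_Y)(\pi_i^*)\le0.$$

This proves the inequality. For the bound on $C$, take $U$ and $V$ to be the messages. Then use Fano's inequality, $\Psi(H)\le\sum_iI_H(p_i)$, and concavity. ∎

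## 5 Proof of Theorem 4

Put $L=\log(1/\rho)$ and $\gamma=\log2+1/e$. We identify a codeword with its set of ones $X\subseteq\{1,\dots,n\}$, so $|X|\le\rho n$.

### 5.1 Strengths and subsets

Let $\ell=\log(dT_1/dT_0)(Y)$ under input $1$. The *strength* $s_Y$ is the nonincreasing function on $(0,1)$ that is distributed as $\min\{\ell^+,L\}$. Put $y(t)=\int_0^1\min\{t,s_Y\}$, and define $s_Z$ and $z$ likewise.

Every nonincreasing $s:(0,1)\to[0,L]$ is the strength of a *canonical* channel. Its output has density $1$ on $(0,1)$ under input $1$. Under input $0$ it has density $e^{-s}$, with the remaining mass on an extra symbol.

Let $p=e^{-t}$. Then $I_Y(p)+pE\log(p+\bar pe^{-\ell})$ lies in $[0,p]$. Also
$$e^{-\min\{t,\ell^+\}}\le p+\bar pe^{-\ell}\le2e^{\ell^-}e^{-\min\{t,\ell^+\}},\qquad E\ell^-\le1/e.$$
Hence
$$p(y(t)-\gamma)\le I_Y(p)\le p(y(t)+1),\tag{10}$$
where the upper bound requires $t\le L$ or a canonical channel.

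Let $\omega_1,\dots,\omega_n$ be i.i.d. uniform on $(0,1)$ and independent of the messages and of $X$. Put $s(A)=\sum_{i\in A}s(\omega_i)$, and define
$$g_G(A)=-\log P(X\supseteq A\mid G),\qquad\Phi_G(s)=E\min_{A\subseteq X}[g_G(A)+s(X\setminus A)].$$

**Lemma 3.** $\ \Phi_G(s_Y)-\gamma\rho n\le\Psi_G(Y)\le\Phi_G(s_Y)+3\rho n\log2$.

*Proof.* Let $\mu$ be the law of $X$ given $G$. Then
$$\Psi_G(Y)=-E\log\sum_{x'}\mu(x')\frac{T(Y^n|x')}{T(Y^n|X)}.$$
Apply Jensen's inequality to the outputs outside $X$, and use $E\ell^-\le1/e$. This gives
$$\Psi_G(Y)\ge-E\log\sum_{x'}\mu(x')e^{-s_Y(X\setminus x')}-\rho n/e.$$
Grouping the terms by $A=x'\cap X$ gives at most $2^{\rho n}$ groups, and the lower bound follows.

For the upper bound, let $Q$ be the following output law. Draw $x'\sim\mu$, and send independent inputs that equal $1$ with probability $\frac12$ on $x'$ and $\rho$ elsewhere. Then $\Psi_G(Y)\le E\log(T(Y^n|X)/Q(Y^n))$.

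Consider the term of $Q/T$ indexed by $x'$. A coordinate in $x'$ contributes a factor at least $\frac12$. A coordinate in $X\setminus x'$ contributes at least $\max\{\rho,e^{-\ell_i^+}\}$. Any other coordinate contributes at least $\bar\rho$. Keep only the terms with $x'\supseteq A$, and use $\bar\rho^{\,n}\ge4^{-\rho n}$. ∎

For any random subset $M\subseteq X$,
$$Eg_G(M)\le H(M|G)\le Eg_G(M)+\rho n\log2.$$
The first inequality holds because $M=A$ implies $X\supseteq A$. The second holds because $2^{-\rho n}P(X\supseteq A|G)$ sums to at most one over $A$. For independent $U,V$ we have $H(M)\le H(M|U)+H(M|V)$, and so
$$Eg(M)\le Eg_U(M)+Eg_V(M)+2\rho n\log2.\tag{11}$$

Similarly, for random $A,A'\subseteq X$, counting nested pairs gives $H(A,A\cap A'|G)\le Eg_G(A)+\rho n\log3$. Submodularity of entropy then yields
$$Eg_G(A\cup A')+Eg_G(A\cap A')\le Eg_G(A)+Eg_G(A')+2\rho n\log3.\tag{12}$$

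### 5.2 A weighted inequality

**Lemma 4.** *Let $U,V$ be independent, $0\le c_1\le\mu_2$ and $0\le c_2\le\mu_1$. Put*
$$F=\max_{0\le t\le L}\max\{c_1y-\mu_2z,\ c_2z-\mu_1y\}(t).$$
*Then*
$$c_1I(U;Y^n)-\mu_2\Psi_V(Z)+c_2I(V;Z^n)-\mu_1\Psi_U(Y)\le F\,E|X|+9.9(\mu_1+\mu_2)\rho n.$$

*Proof.* By continuity we may assume $c_1,c_2>0$. Let $\kappa=\mu_2/c_1$, and put $\tilde z=\min\{t,\kappa z\}$ on $[0,L]$. This function is concave, with slope between $z'$ and $1$. It therefore belongs to a canonical channel $\tilde Z$ of strength $\tilde s_Z\ge s_Z$.

By (10), $I_{\tilde Z}(p)\le\kappa I_Z(p)+(1+\kappa\gamma)p$. In (7) with $H=Z$, the chain rule gives $\sum_iEI_Z(\pi_i)\le\Psi_V(Z)$. With Lemma 3, we obtain
$$\Phi_V(\tilde s_Z)\le\kappa\Psi_V(Z)+(1+\gamma+\kappa\gamma)\rho n.\tag{13}$$

Let $B$ and $B'$ be the minimizers in $\Phi_V(s_Z)$ and $\Phi_V(\tilde s_Z)$, with ties broken by a fixed order on subsets. Put $\tilde B=B\cup B'$. Use (12), the inequality $\tilde s_Z\ge s_Z$, and the minimality of $B$ against $B\cap B'$. They give
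$$E[g_V(\tilde B)+\tilde s_Z(X\setminus\tilde B)]\le\Phi_V(\tilde s_Z)+2\rho n\log3.\tag{14}$$
Define $\tilde s_Y$ and $A\subseteq\tilde A$ symmetrically from $U$ and $Y$, *using the same $\omega_i$*.

Take $M=A\cap\tilde B$. By Lemma 3, (11), and the monotonicity of $g_U$ and $g_V$,
$$\begin{aligned}I(U;Y^n)&\le E[g(M)+s_Y(X\setminus M)-g_U(A)-s_Y(X\setminus A)]+(3\log2+\gamma)\rho n\\&\le E[g_V(\tilde B)+s_Y(A\setminus\tilde B)]+(5\log2+\gamma)\rho n.\end{aligned}$$
Combine this with (13) and (14). Since $5\log2+2\log3+3\gamma+1<9.9$,
$$c_1I(U;Y^n)-\mu_2\Psi_V(Z)\le c_1E[s_Y(A\setminus\tilde B)-\tilde s_Z(X\setminus\tilde B)]+9.9\mu_2\rho n.$$
Add the symmetric inequality. It remains to show that each $i\in X$ contributes at most $F$ to the two expectations.

Condition on everything except $\omega_i$. Raising the strength at $i$ cannot remove $i$ from a minimizer. So $i$ lies in $A,\tilde A,B,\tilde B$ for $\omega_i$ in initial intervals, of lengths $\alpha\le\tilde\alpha$ and $\beta\le\tilde\beta$. Its contribution is
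$$c_1\Big[\int_{\tilde\beta<\omega<\alpha}s_Y-\int_{\tilde\beta}^1\tilde s_Z\Big]+c_2\Big[\int_{\tilde\alpha<\omega<\beta}s_Z-\int_{\tilde\alpha}^1\tilde s_Y\Big].$$

The inequalities $\tilde\beta<\alpha$ and $\tilde\alpha<\beta$ cannot both hold. So one bracket, say the second, is nonpositive. Put $t=s_Y(\tilde\beta)$, with $s_Y(0)=L$ and $s_Y(1)=0$. Then
$$\int_{\tilde\beta}^1s_Y=y(t)-\tilde\beta t,\qquad\int_{\tilde\beta}^1\tilde s_Z\ge\tilde z(t)-\tilde\beta t.$$
The first bracket is therefore at most $y(t)-\tilde z(t)\le\max\{0,y(t)-\kappa z(t)\}\le F/c_1$. ∎

### 5.3 The capacity region

Common rate can be converted to private rate, so it suffices to compare weighted sums with $\lambda_0\ge\max\{\lambda_1,\lambda_2\}$. Consider a code with messages $W,U,V$ and average density of ones $p\le\rho$.

By the minimax theorem there are $\mu_1,\mu_2\ge0$ with $\mu_1+\mu_2=\lambda_0$ and the following property. The largest weighted sum in the R-TD region is at least
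$$\mu_1I(W';Y)+\mu_2I(W';Z)+\lambda_1r_1+\lambda_2r_2$$
for every single-letter $W'$ with $P(X=1)=p$.

Put $c_j=(\lambda_j-\mu_j)^+$. Let $W'$ have posteriors $0$ and $e^{-t}$, where $t$ attains $F$. Then (10) shows that the R-TD weighted sum is at least
$$\mu_1I_Y(p)+\mu_2I_Z(p)+pF-(1+\gamma)\lambda_0\rho.$$
On the other hand, Fano's inequality and Lemma 4, applied given $W$, yield
$$\sum_j\lambda_jR_j\le\mu_1I_Y(p)+\mu_2I_Z(p)+pF+9.9\lambda_0\rho+o(1).\tag{15}$$
The difference is less than $12\rho\max_j\lambda_j$. Up to the $o(1)$ term, $12\rho\max_j\lambda_j$ is the support function of the simplex of size $12\rho$, so the first claim follows.

For the second claim, take canonical channels whose strengths on the four quarters of $(0,1)$ are $\frac L6(6,4,1,1)$ and $\frac L6(6,3,3,0)$. In units of $L/24$, the pair $(y,z)$ equals $(4,3)$ at $t=L/6$, $(8,9)$ at $t=L/2$, and $(12,12)$ at $t=L$. Also $\max|y-z|=1$.

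Taking all $\mu_j=c_j=\frac12$ in (15) gives $C\le\frac{25}{48}\rho L+O(\rho)$. In Bound 2 take $P(X=1)=\rho$. Let $U$ have posteriors $0,e^{-L/2}$, and let $V$ have posteriors $0,e^{-L/6}$. By (10), both sum-rate constraints and $I(U;Y)+I(V;Z)$ equal $\frac{26}{48}\rho L+O(\rho)$. ∎

## 6 Conclusion

Randomized time-division attains the sum capacity of a typical binary input broadcast channel exactly, including channels for which the UV bound is loose. For every binary input channel it attains the whole capacity region up to a constant per transmitted one. The latter statement is informative when ones are rare.

We have not proved that $C=\bar R$ for all binary input channels. Theorem 2 needs close receivers, so it does not cover the BSSC. It also needs a concave function that touches $a$ at a single point. This excludes optimal pairs in which $a$ vanishes at an endpoint, and it is the reason the ensemble of Theorem 1 allows zero transition probabilities. Removing either restriction, or extending the exact result to the whole region, appears to need a further idea.
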